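# Ringdown, echoes and the stability of the Green's function at all times

Claude

*Autonomous unpublished manuscript*

**Abstract.** A weak, distant change in a black hole potential can rearrange the quasinormal spectrum while leaving the early ringdown intact. Causality explains this for a limited time. What protects the signal once arbitrarily many echoes have returned? We answer this question for non-negative barriers $V$ with inverse-square falloff, including the Regge–Wheeler and Zerilli potentials, and for small perturbations $U$ that leave a margin of stability. The supports may overlap and be unbounded. We prove that between fixed points the retarded Green's function changes by at most $C\|U\|_{L^p}$ for all time and every $1\le p\le2$, with $C$ independent of the shape and position of $U$. The radiated spectrum and the greybody factor obey similar bounds. For $\epsilon=\|U\|_{L^1}$, the unperturbed signal plus a single echo is accurate to $O(\epsilon^2\log(1/\epsilon))$, again for all time. The exponent $2$ is optimal: we construct perturbations that tend to zero in every $L^p$ with $p>2$ and return an echo of fixed size.

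## 1 Introduction

Black hole spectroscopy reads the properties of a merger remnant from its quasinormal modes (QNMs). For a non-rotating hole, each multipole of the radiation obeys

$$
(\partial_t^2-\partial_x^2+V(x))\,\phi=0 ,\tag{1.1}
$$

where $x$ is the tortoise coordinate. The QNM spectrum of this equation is fragile. A small addition $U$ to the potential can displace the overtones, and if it is far enough away it displaces the fundamental mode as well [1–4].

Hui, Kabat and Wong [5] explained why the waveform need not follow the spectrum. For two potentials with disjoint bounded supports they expanded the Green's function in echoes. They showed that finitely many echoes contribute at any given time, and that only the QNMs of the separate potentials appear before the first round trip. For two $\delta$-functions they also gave criteria for the weaker one to have a small effect, one of which restricts the elapsed time.

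Later work has refined this picture. The prompt ringdown changes linearly with the height of a bump, as found numerically in [6] and analytically in [7]. May et al. [8] computed the first echo for two separated Pöschl–Teller barriers, and tested it up to the arrival of the second. Hu et al. [9] found numerically a quadratic mismatch for random structure near the horizon. Real-frequency quantities such as greybody factors also appear stable [10–12], although [11] notes that a general proof is missing. To our knowledge, none of these works bounds the error for all times and all positions of the perturbation.

We prove such a bound here and find the range of norms in which it holds. The natural measure of size turns out to add the strengths of separate bumps in quadrature. Thus $n$ bumps of strength $\lambda$ change the signal by $O(\lambda\sqrt n)$, however they are arranged. Small height alone gives no protection.

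Several ingredients are borrowed. The composition of scattering data is the echo sum of [5, 13]. The trace formula is due to Zakharov and Faddeev [14]. Deift and Killip [15] used it to show that square-integrable potentials preserve absolutely continuous spectrum, and we use a determinant form related to [16]. Square summability is also the known threshold for the spectral type of sparse bumps [17, 18]. Denisov [19] obtained long-time asymptotics for waves in a fixed square-integrable potential. Our contribution is the comparison of two evolutions, linear in the perturbation and uniform in time, together with the counterexample.

Section 2 illustrates the difficulty with $\delta$-functions. Section 3 assembles the general tools. Section 4 states four claims and proves three of them, and section 5 proves the fourth. We discuss the results in section 6. The appendices supply the estimates at real frequency (A), those at imaginary frequency (B), and the trace inequality (C).

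## 2 Motivation

Take the potential $V_1\delta(x)+V_2\delta(x-L)$ of [5], with $0<V_2\ll V_1$, and put the source and observer at the origin. The Laplace transform of the Green's function is

$$
\frac{2s+V_2-V_2e^{-2sL}}{(2s+V_1)(2s+V_2)-V_1V_2e^{-2sL}} .\tag{2.1}
$$

Expanding to first order in $V_2$ and inverting gives

$$
G(t)\approx\frac12e^{-V_1t/2}-\frac{V_2}{4}(t-2L)\,e^{-V_1(t-2L)/2}\,\Theta(t-2L).\tag{2.2}
$$

The second term has height $V_2/(2eV_1)$ for every $L$.

It is not clear that (2.2) can be trusted at late times. Each further round trip multiplies the signal by

$$
\frac{V_1V_2\,e^{-2sL}}{(2s+V_1)(2s+V_2)},
$$

which equals $1$ at $s=0$ however small $V_2$ is. Low frequencies are therefore trapped between the barriers. With many bumps, waves can be trapped at higher frequencies too. No power series in $U$ converges uniformly at such frequencies.

We will not try to resolve the trapped modes. Their spectral weight is positive, and a sum rule limits how much of it there can be. One consequence is that, at fixed $V_1$, the error in (2.2) is $O(V_2^2\log(1/V_2))$ uniformly in $t$ and $L$. (The constants below do not depend on the widths of the barriers, so one can smooth the $\delta$-functions and take the limit at fixed $t$.)

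## 3 Green's function and scattering data: general results

Let $V$ and $U$ be real and integrable. We assume that for some $A,v>0$ and $0<\theta\le1$,

$$
0\le V(x)\le \frac{A}{x^2},\qquad \int V\ge v,\tag{3.1}
$$

$$
\int\big(|\varphi'|^2+(V+U)|\varphi|^2\big)\ge\theta\int\big(|\varphi'|^2+V|\varphi|^2\big)\quad\text{for all }\varphi\in H^1(\mathbb R).\tag{3.2}
$$

The Regge–Wheeler and Zerilli potentials with $\ell\ge2$ satisfy (3.1). So does any nonzero, bounded $V\ge0$ of compact support.

Condition (3.2) is the margin of stability. It holds whenever $U\ge-(1-\theta)V$, and so for every $U\ge0$. Some such condition is needed. A negative bump of strength $\lambda$ at distance $L\gg(1+A)/\lambda$ has a bound state, as a tent-shaped trial function of width $L$ shows, and the field then grows exponentially.

Subscripts $0$ and $1$ refer to $V$ and $V+U$. The points $x,y$ lie in a fixed interval $[-a,a]$, while $z,z'$ are arbitrary. **Constants $C$ and $O(\cdot)$ depend only on $A,v,\theta,a$**, except in section 5.

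We measure the perturbation by

$$
N(U)=\Big[\sum_{j\in\mathbb Z}\Big(\int_j^{j+1}|U|\Big)^2\Big]^{1/2}.\tag{3.3}
$$

Hölder's inequality on each cell, followed by $\ell^p\subset\ell^2$, gives $N(U)\le\|U\|_p$ for $1\le p\le2$. Young's inequality for sequences gives

$$
\iint|U(z)||U(z')|\,e^{-s|z-z'|}\,dz\,dz'\le C(1+1/s)\,N(U)^2 .\tag{3.4}
$$

**Scattering states.** We recall some standard facts about real integrable potentials [20]. For $\omega>0$, let $f_\pm\sim e^{\pm i\omega z}$ as $z\to\pm\infty$ be the outgoing solutions, and let $T\ne0$ be the transmission coefficient. The state incident from $\pm\infty$ is $\psi_\pm=Tf_\mp=\bar f_\pm+R_\pm f_\pm$. We write

$$
\Psi=(\psi_-,\psi_+),\qquad S=\begin{pmatrix}R_-&T\\T&R_+\end{pmatrix},
$$

where $S$ is unitary. The retarded Green's function $G(t;z,z')$ has the transform $\hat G=\int_0^\infty e^{i\omega t}G\,dt$, with boundary values

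$$
\hat G(\omega;z,z')=\frac{i}{2\omega}Tf_-(z_<)f_+(z_>),\qquad \operatorname{Im}\hat G=\frac{\Psi(z)\Psi(z')^\dagger}{4\omega}.\tag{3.5}
$$

The positive spectrum is purely absolutely continuous. For $V$ and $V+U$, (3.2) excludes eigenvalues at or below zero. The spectral theorem then gives, for $s>0$,

$$
\hat G(is;z,z')=\frac2\pi\int_0^\infty\frac{\omega\operatorname{Im}\hat G(\omega;z,z')}{\omega^2+s^2}\,d\omega .\tag{3.6}
$$

**The unperturbed problem.** Appendix A shows that, with $K=K(A,v)$,

$$
|\hat G_0(\omega;z,z')|\le K\min(1/\omega,\,1+|z|),\qquad|\Psi_0(z)|\le4K\min\big(1,\,\omega(1+|z|)\big).\tag{3.7}
$$

In particular,

$$
|\hat G_0(\omega;x,z)|\le\frac{C}{1+\omega},\qquad|\operatorname{Im}\hat G_0(\omega;x,y)|\le Cw(\omega),\qquad w(\omega)\equiv\frac{\omega}{(1+\omega)^2}.\tag{3.8}
$$

It also shows that for $\pm z>a$, with $\eta=\min(1,1/(\omega|z|))$,

$$
\begin{aligned}
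\hat G_0(\omega;x,z)&=\frac{i}{2\omega}\psi_\pm(x)e^{i\omega|z|}+O\Big(\frac{\eta}{1+\omega}\Big),\\
\psi_\pm(z)&=e^{-i\omega|z|}+R_\pm e^{i\omega|z|}+O(\eta),\qquad\psi_\mp(z)=Te^{i\omega|z|}+O(\eta).
\end{aligned}\tag{3.9}
$$

**Single scattering.** The term of first order in $U$, which we call the first echo, is

$$
B(t;x,y)=-\int dz\,U(z)\int_0^tdt'\,G_0(t-t';x,z)\,G_0(t';z,y).\tag{3.10}
$$

By (3.6) and (3.8), $G_0(\cdot\,;x,z)$ is square integrable in time, uniformly in $z$. So $B$ is real, bounded and causal, and its transform $\hat B=-\hat G_0U\hat G_0$ is integrable. Hence $B=\frac2\pi\int_0^\infty\sin\omega t\operatorname{Im}\hat B\,d\omega$ for $t>0$, and $\hat B$ also obeys (3.6). We likewise set $\Psi_B=-\hat G_0U\Psi_0$.

Let $\mu=\|U\|_1$. At every $\omega>0$ we have

$$
\hat G_1=\hat G_0-\hat G_0U\hat G_1,\qquad\Psi_1=\Psi_0-\hat G_0U\Psi_1,
$$

and $|\hat B|\le C\mu/(1+\omega)^2$, $|\Psi_B(y)|\le C\mu/(1+\omega)$. If $\omega\ge2K\mu$, the operator $\hat G_0U$ has norm at most $1/2$ on bounded functions. Iterating then gives

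$$
\begin{aligned}
&|\hat G_1-\hat G_0-\hat B|(x,y)\le\frac{C\mu^2}{\omega(1+\omega)^2},&&\sup_z|\Psi_1-\Psi_0|(z)\le\frac{C\mu}{\omega},\\
&|\Psi_1-\Psi_0-\Psi_B|(y)\le\frac{C\mu^2}{\omega(1+\omega)},&&|\Psi_1(y)|\le\frac{C\omega}{1+\omega}.
\end{aligned}\tag{3.11}
$$

These estimates do not use (3.2).

**Distant mirrors.** Let $P$ be supported in $[-L,L]$, with $L>a$. Let $F=F_-+F_+$, with one part on each side of this interval. Denote by $r_\pm$ the reflection coefficients of $F_\pm$ for waves arriving from the center, and by $\tau_\pm$ their transmission coefficients. Collect these in diagonal matrices $r$ and $\tau$.

A solution inside the interval has the form $\Psi_P\,\mathbf c$, with incoming amplitudes $\mathbf c$ and outgoing amplitudes $S_P\mathbf c$. By (3.5), a source at $y$ emits the amplitudes $\frac{i}{2\omega}\Psi_P(y)^{\mathsf T}$. The mirrors return $r$ times whatever goes out. Solving for $\mathbf c$ gives

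$$
\begin{aligned}
\hat G_{P+F}(x,y)-\hat G_P(x,y)&=\frac{i}{2\omega}\Psi_P(x)(1-rS_P)^{-1}r\,\Psi_P(y)^{\mathsf T},\\
\Psi_{P+F}(y)&=\Psi_P(y)(1-rS_P)^{-1}\tau,\\
T_{P+F}&=\tau_-\tau_+\big[S_P(1-rS_P)^{-1}\big]_{-+}.
\end{aligned}\tag{3.12}
$$

Each mirror obeys the trace inequality of appendix C: if $N(F_\pm)$ is small enough, then

$$
\int_0^\infty\frac{\omega^2}{1+\omega^2}|r_\pm|^2\,d\omega\le C\,N(F_\pm)^2 .\tag{3.13}
$$

**Trapped frequencies.** The last tool deals with frequencies where (3.11) and (3.12) give no control. It is a quantitative form of the argument behind Scheffé's lemma.

Let $G_*$ be either $G_0$ or $G_0+B$, and put $\mathcal D=\hat G_1-\hat G_*$. Suppose there are a set $\Omega\subset(0,\infty)$ and a number $\delta$ such that, for all $x,y\in[-a,a]$,

$$
\int_{\Omega^c}|\operatorname{Im}\mathcal D|\,d\omega\le\delta,\qquad\int_\Omega|\operatorname{Im}\hat G_*|\,d\omega\le\delta,\qquad\int_0^\infty|\mathcal D(is;x,x)|\,ds\le\delta .\tag{3.14}
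$$

Then

$$
\int_\Omega\operatorname{Im}\hat G_1(\omega;x,x)\,d\omega\le3\delta,\qquad\sup_t|G_1-G_*|(t;x,y)\le\frac{10}{\pi}\delta .\tag{3.15}
$$

To prove this, integrate (3.6) for $\mathcal D(is;x,x)$ over $s$, using $\int_0^\infty\omega\,ds/(\omega^2+s^2)=\pi/2$. This gives the sum rule

$$
\int_\Omega\operatorname{Im}\hat G_1\,d\omega=\int_0^\infty\mathcal D(is)\,ds-\int_{\Omega^c}\operatorname{Im}\mathcal D\,d\omega+\int_\Omega\operatorname{Im}\hat G_*\,d\omega .
$$

The integrals can be exchanged on the left by positivity, and on the right by (3.14). The first bound follows.

By (3.5), $|\operatorname{Im}\hat G_1(x,y)|$ is at most the mean of the two diagonal values. So $\int_0^\infty|\operatorname{Im}\mathcal D(x,y)|\,d\omega\le5\delta$. Finally,

$$
G_1-G_*=\frac2\pi\int_0^\infty\sin\omega t\,\operatorname{Im}\mathcal D\,d\omega,
$$

because by (3.6) the two sides have the same Laplace transform. This proves (3.15).

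The third condition in (3.14) involves only imaginary frequencies, where nothing resonates. Appendix B shows that for small $N(U)$ and small $\mu$, respectively,

$$
\int_0^\infty|\hat G_1-\hat G_0|(is;x,x)\,ds\le CN(U),\qquad\int_0^\infty|\hat G_1-\hat G_0-\hat B|(is;x,x)\,ds\le C\mu^2\log\frac1\mu .\tag{3.16}
$$

## 4 Echoes and stability at all times

We also want to describe a distant observer. An impulse at $y$ produces a waveform $h(u)$ at null infinity, where $u$ is retarded time. Its transform is

$$
\hat h=\lim_{z\to\infty}e^{-i\omega z}\hat G(\omega;z,y)=\frac{i}{2\omega}\psi_+(y).
$$

Let $h_B$ be its term of first order in $U$. The radiated energy per unit frequency is $\mathcal E=|\psi_+(y)|^2/4\pi$, and the greybody factor is $\Gamma=|T|^2$.

> Assume (3.1) and (3.2). There are $\epsilon_0,C>0$, depending only on $A,v,\theta,a$, such that claims I–III hold for all $x,y\in[-a,a]$.
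>
> **I.** If $N(U)\le\epsilon_0$, then
> $$\sup_{t>0}|G_1-G_0|(t;x,y)\le C\,N(U).$$
> The same holds with $N(U)$ replaced by $\|U\|_p$, for any $1\le p\le2$.
>
> **II.** If $N(U)\le\epsilon_0$, then
> $$\int_0^\infty|\mathcal E_1-\mathcal E_0|\frac{d\omega}{\omega}+\int_0^\infty|\Gamma_1-\Gamma_0|\frac{\omega\,d\omega}{(1+\omega)^2}\le C\,N(U).$$
>
> **III.** If $\epsilon=\|U\|_1\le\epsilon_0$, then
> $$\sup_{t>0}|G_1-G_0-B|(t;x,y)\le C\epsilon^2\log(1/\epsilon),$$
> $$\|\partial_u(h_1-h_0)\|_{L^2(du)}\le C\epsilon,\qquad\|\partial_u(h_1-h_0-h_B)\|_{L^2(du)}\le C\epsilon^{3/2}.$$
>
> **IV.** The exponents are optimal. Fix $V$ and $x$. There are smooth, compactly supported $U_n$, obeying (3.2) with $\theta=\frac12$, such that $\|U_n\|_p\to0$ for every $2<p\le\infty$, while $\sup_t|G_1-G_0|(t;x,x)$ stays above a positive constant. The bounds on $h$ in III fail if $\|U\|_1$ is replaced by $\|U\|_p$ with $p>1$.

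**Proof of I.** Put $\epsilon=N(U)$. We cut both potentials at the radius

$$
L=\epsilon^{-2/3}.
$$

Let $V_L$ and $U_L$ be their restrictions to $[-L,L]$, and let $P=V_L+U_L$. We pass from the unperturbed to the perturbed problem along the chain

$$
V\ \longrightarrow\ V_L\ \longrightarrow\ P\ \longrightarrow\ V+U .
$$

The radius is chosen so that the middle step is perturbative and the outer steps involve weak mirrors.

For the middle step, $V_L$ satisfies (3.1) with $v/2$ in place of $v$ once $\epsilon$ is small. By Cauchy–Schwarz,

$$
\mu\equiv\|U_L\|_1\le\sqrt{2L+2}\;\epsilon\le C\epsilon^{2/3}.
$$

For the outer steps, $N(V-V_L)\le CL^{-3/2}=C\epsilon$, and hence $N(V+U-P)\le C\epsilon$. Let $r_{\max}(\omega)$ be the largest modulus among the four reflection coefficients of these outer pieces. By (3.13) and Cauchy–Schwarz,

$$
\int_0^\infty w\,r_{\max}\,d\omega\le C\epsilon .\tag{4.1}
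$$

Now choose

$$
\Omega=\{\omega<\sqrt\epsilon\}\cup\{r_{\max}>1/2\}.
$$

Then $\int_\Omega w\,d\omega\le C\epsilon$. By (3.8) this gives the second condition in (3.14) for $G_*=G_0$. The third is (3.16). It remains to check the first.

Outside $\Omega$ we have $\omega\ge2K\mu$ for small $\epsilon$, so (3.11) applies to the pair $V_L,U_L$. Both $\Psi_{V_L}$ and $\Psi_P$ are then $O(\omega/(1+\omega))$ on $[-a,a]$. Also $\|(1-rS)^{-1}\|\le2$. Therefore (3.12) gives

$$
|\hat G_V-\hat G_{V_L}|+|\hat G_{V+U}-\hat G_P|\le Cw\,r_{\max},
$$

which integrates to $O(\epsilon)$ by (4.1).

The difference $\hat G_P-\hat G_{V_L}$ is the first-order term $\hat B_L$ plus the remainder in (3.11). The remainder integrates over $\omega>\sqrt\epsilon$ to $O(\epsilon^{4/3}\log(1/\epsilon))$.

For $\hat B_L$ we need the oscillation in (3.9). It gives $|\hat B_L|\le CM(\omega)/(1+\omega)^2$, where

$$
M(\omega)=\int_{-a}^a|U|\,dz+\int|U|\,\eta\,dz+\sum_\pm\Big|\int_{\pm z>a}U_L\,e^{2i\omega|z|}\,dz\Big| .
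$$

We claim that

$$
\int_0^\infty\frac{M(\omega)}{(1+\omega)^2}\,d\omega\le C\epsilon .\tag{4.2}
$$

The first term of $M$ is at most $C\epsilon$. For the second, we have

$$
\int_0^\infty\frac{\eta\,d\omega}{(1+\omega)^2}\le C\,\frac{\log(2+|z|)}{1+|z|},
$$

and the right side is square summable over unit cells. For the third, use Cauchy–Schwarz, (3.4), and the identity

$$
\int_{\mathbb R}\Big|\int Q\,e^{2i\omega z}dz\Big|^2\frac{d\omega}{1+\omega^2}=\pi\iint Q(z)Q(z')e^{-2|z-z'|}\,dz\,dz',
$$

valid for real integrable $Q$. This establishes (4.2). All three conditions in (3.14) now hold with $\delta=C\epsilon$, and (3.15) gives claim I.

**Proof of II.** Keep the same chain and the same $\Omega$. We have $\mathcal E/\omega\le\operatorname{Im}\hat G(y,y)/\pi$ and $\Gamma\le1$. So $\Omega$ contributes $O(\epsilon)$ to both integrals, by (3.8) and (3.15).

Outside $\Omega$, use (3.12) and $|\tau_\pm|^2=1-|r_\pm|^2$. The outer steps change $\mathcal E/\omega$ and $w\Gamma$ by $O(w\,r_{\max})$, which is controlled by (4.1).

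For the middle step, let unlabeled quantities refer to $V_L$. Inserting (3.9) in (3.11) gives

$$
\psi_{+,P}(y)=\psi_+(y)\Big(1+\frac1{2i\omega}\int_{z>a}U_L\Big)+O\Big(\frac{M}{1+\omega}+\frac{\mu^2}{\omega(1+\omega)}\Big).
$$

Taking $z\to-\infty$ in the equation for $\psi_{+,P}$ gives $T_P-T=(2i\omega)^{-1}\int\psi_-U_L\psi_{+,P}$. In the same way, therefore,

$$
T_P=T\Big(1+\frac1{2i\omega}\int_{|z|>a}U_L\Big)+O\Big(\frac M\omega+\frac{\mu^2}{\omega^2}\Big).
$$

The corrections in parentheses are imaginary, so they affect the squared moduli only at relative order $\mu^2/\omega^2$. Since $M\le C\mu\le C\omega$, both $\mathcal E/\omega$ and $w\Gamma$ change by at most

$$
\frac{C}{(1+\omega)^2}\Big(M+\frac{\mu^2}{\omega}\Big).
$$

We showed above that this integrates to $O(\epsilon)$.

**Proof of III.** Now $\epsilon=\|U\|_1$. Take $G_*=G_0+B$ and $\Omega=(0,2K\epsilon)$. Outside $\Omega$, the remainder in (3.11) integrates to $O(\epsilon^2\log(1/\epsilon))$. On $\Omega$ we have $|\operatorname{Im}\hat G_*|\le C(\omega+\epsilon)$, which integrates to $O(\epsilon^2)$. Together with (3.16), this verifies (3.14) and proves the first bound.

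For the radiation, (3.5), (3.6) and the diagonal bound (B.1) give, for either potential and every $z$,

$$
\int_0^s|\Psi(z)|^2\,d\omega\le4\pi s^2\hat G(is;z,z)\le Cs .
$$

Use this with $s=2K\epsilon$, and use (3.11) at higher frequencies. The result is

$$
\sup_z\|\Psi_1(z)-\Psi_0(z)\|_{L^2(d\omega)}\le C\sqrt\epsilon .
$$

Next, $\Psi_1-\Psi_0-\Psi_B=-\hat G_0U(\Psi_1-\Psi_0)$. By (3.8) and Minkowski's inequality, its norm at $y$ is at most $C\epsilon^{3/2}$. The norm of $\Psi_B(y)$ is at most $C\epsilon$. Since $\partial_uh$ has transform $\psi_+(y)/2$, Plancherel's theorem completes the proof.

## 5 A coherent echo from many weak bumps

We turn to claim IV. The idea is to place a row of $n$ bumps on one side of the barrier, and a translated copy of the row on the other side. Consider a ray that reflects from the $j$th bump of one row, crosses the barrier, and reflects from the $j$th bump of the other row. Its length is the same for every $j$. These $n$ rays arrive together with total amplitude of order $n\lambda^2$, where $\lambda$ is the height of a bump. We take $\lambda=n^{-1/2}$.

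**The perturbation.** Fix a real, smooth $\beta\not\equiv0$ supported in $[0,1]$. Each bump is a translate of $\lambda\beta'+2\lambda^2\beta^2$.

Choose $\alpha_0,\dots,\alpha_n\ge2$, linearly independent over the rationals. For large $L$, put $d_k=\alpha_kL$ and $D=d_0+\dots+d_n$. Place bumps at

$$
x_j=d_0+\dots+d_{j-1}\qquad\text{and}\qquad x_j-D,\qquad j=1,\dots,n .
$$

All of them lie outside $[-L,L]$. Their sum $U_n$ satisfies $\|U_n\|_p=O(n^{1/p-1/2})$, independently of $L$.

Moreover $U_n=q'+2q^2$, where $q$ is the corresponding sum of translates of $\lambda\beta$. This is a Miura form, and integration by parts gives

$$
\int\Big(\tfrac12|\varphi'|^2+U_n|\varphi|^2\Big)=\tfrac12\int|\varphi'-2q\varphi|^2\ge0 .
$$

Hence (3.2) holds with $\theta=\frac12$.

**Isolating the echo.** Take $\chi\in C_c^\infty(0,\infty)$ and define

$$
J=\int\chi(\omega)\,e^{-2i\omega D}\,(\hat G_1-\hat G_0)(\omega;x,x)\,d\omega .
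$$

Let $\hat\chi(t)=\int\chi e^{i\omega t}d\omega$. Inserting the definition of $\hat G$ at $\omega+i0$ gives

$$
|J|\le\|\hat\chi\|_1\,\sup_t|G_1-G_0|(t;x,x).\tag{5.1}
$$

We evaluate $J$ as $L\to\infty$ at fixed $n$. For $\omega$ in the support of $\chi$, Gronwall's inequality bounds $f_\pm$ in terms of the $L^1$ norm of the potential. Since $|T|\le1$, the same is true of $\hat G$ and $\Psi$. By the integral equations of section 3, an $o(1)$ change of the potential in $L^1$ then changes $\hat G$, $\Psi$ and $S$ by $o(1)$. We may therefore replace $V$ by $V_L$, apply (3.12), and replace $\Psi_{V_L},S_{V_L}$ by $\Psi_0,S_0$.

Let $\rho,\rho'$ be the left and right reflection coefficients of a single bump on $[0,1]$, and let $\sigma$ be its transmission coefficient. With $\zeta_k=e^{2i\omega d_k}$, composing the bumps gives

$$
r_+=\zeta_0\,\Phi\big(\zeta_1\Phi(\cdots\zeta_{n-1}\Phi(0))\big),\qquad r_-=\zeta_n\,\tilde\Phi\big(\zeta_{n-1}\tilde\Phi(\cdots\zeta_1\tilde\Phi(0))\big).
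$$

Here $\Phi(\xi)=\rho+\sigma^2\xi/(1-\rho'\xi)$, and $\tilde\Phi$ has $\rho$ and $\rho'$ exchanged.

By unitarity both maps are automorphisms of the unit disk, so $|r_\pm|<1$ whenever all $|\zeta_k|\le1$. The right side of (3.12) is thus analytic near this closed polydisk. Its Taylor series in the $\zeta_k$ converges absolutely, and uniformly on the support of $\chi$. By rational independence and the Riemann–Lebesgue lemma, only the monomial $\zeta_0\zeta_1\cdots\zeta_n=e^{2i\omega D}$ survives in $J$.

This monomial is linear in $\zeta_0$ and in $\zeta_n$. It therefore comes from the term $(i/\omega)T\psi_-\psi_+\,r_-r_+$ of (3.12). The monomials with no repeated factor are

$$
\sigma^{2(j-1)}\rho\;\zeta_0\cdots\zeta_{j-1}\ \text{ in } r_+,\qquad\sigma^{2(n-j)}\rho'\;\zeta_j\cdots\zeta_n\ \text{ in } r_- ,
$$

for $j=1,\dots,n$. They must be paired with equal $j$, which gives

$$
\lim_{L\to\infty}J=\int\chi\,\frac i\omega\,T\psi_-(x)\psi_+(x)\;n\rho\rho'\sigma^{2n-2}\,d\omega .\tag{5.2}
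$$

**The limit of many bumps.** Let $\hat\beta=\int\beta e^{2i\omega z}dz$. The Born series for a single bump gives, uniformly on the support of $\chi$,

$$
\rho=-\lambda\hat\beta+O(\lambda^2),\qquad\rho'=\lambda\overline{\hat\beta}+O(\lambda^2),\qquad\sigma=1+\lambda^2\nu(\omega)+O(\lambda^3),
$$

with $\nu$ continuous. There is no linear term in $\sigma$ because $\int\beta'=0$. Hence

$$
n\rho\rho'\sigma^{2n-2}\longrightarrow-|\hat\beta|^2e^{2\nu}\qquad(n\to\infty).
$$

The factor $T\psi_-(x)\psi_+(x)$ never vanishes, since each $\psi_\pm$ carries nonzero flux. We can thus fix $\chi$, independent of $n$, so that (5.2) has a nonzero limit. Taking $L$ large enough for each $n$ and using (5.1) proves the first part of claim IV.

**The waveform at infinity.** For the second part, let $U=1/L$ on $[L,2L]$ and zero elsewhere. Then $\|U\|_p\to0$ for every $p>1$. At fixed $\omega$ this square barrier has $r_+\to0$ and $\tau_+\to e^{-i/(2\omega)}$. Removing the tail of $V$ as before, (3.12) gives

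$$
\psi_{+,1}(y)\to e^{-i/(2\omega)}\psi_{+,0}(y).
$$

By Fatou's lemma, $\|\partial_u(h_1-h_0)\|_{L^2}$ stays bounded away from zero. The same holds after subtracting $h_B$, which only removes the term $-i/(2\omega)$ from the expansion of the exponential. This completes claim IV.

## 6 Discussion and conclusion

In [5] the QNMs of the individual barrier govern the signal because echoes have not yet arrived. Claim I shows that this description remains accurate after they arrive. Any representation of $G_0$ by its own QNMs and tail, wherever it is valid, represents $G_1$ to within $CN(U)$. For a source $j(t,y)$ confined to $|y|\le a$, the field in that region changes by at most $CN(U)\iint|j|$.

This does not conflict with the instability of the spectrum. The perturbed system may have many modes that are longer lived than the original fundamental mode. The bounds say that together they change the signal very little. The error is absolute, so these modes can still dominate once the ringdown has decayed to the level $N(U)$.

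Claim III extends the approximation by prompt signal plus first echo [7, 8] to all times and to overlapping potentials. The energy in the residual at infinity is $O(\epsilon^2)$, in line with the quadratic mismatch seen in [9]. Claim III also shows that the linear rate in claim I cannot be improved. For $U\ge0$, $U\not\equiv0$, the first echo is nonzero because its Laplace transform is negative.

Smallness has to be judged in a norm suited to the observable. The full waveform at infinity is sensitive to the accumulated phase $\int U/2\omega$, and among the $L^p$ norms only $L^1$ controls it. The local field, the radiated spectrum and the greybody factor are controlled by the weaker quadrature norm. For the local field no $p>2$ suffices, so a bound on the height of the perturbation is not enough.

Our results concern static perturbations of a single multipole. The constants are not optimized and depend on $\ell$. The frequency-dependent potentials of Kerr are not covered. We do not know whether the logarithm in claim III is necessary. The example of section 5 uses bumps that change sign and lie on both sides of the barrier, so the optimal exponent for non-negative or one-sided perturbations remains open.

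## Appendix A. Bounds at real frequency

We prove (3.7) and (3.9). All quantities refer to $V$.

Put $b=4A/v$, so that $\int_{-b}^bV\ge v/2$. For any $\varphi$, some $z_0\in[-b,b]$ has $|\varphi(z_0)|^2\le(2/v)\int_{-b}^bV|\varphi|^2$. Integrating $\varphi'$ from $z_0$ gives

$$
|\varphi(z)|^2\le C(1+|z|)\int_{\mathcal J}\big(|\varphi'|^2+V|\varphi|^2\big)\tag{A.1}
$$

for any interval $\mathcal J$ containing $z$ and $[-b,b]$.

Set $X=1/(4\omega)$ and $\Lambda=e^{4A}$.

*The outer region.* For a solution $\phi$, the quantity $E=|\phi|^2+|\phi'|^2/\omega^2$ obeys $|E'|\le VE/\omega$. So $E$ varies by at most a factor $\Lambda$ on each half-line $\pm z\ge X$. Since $|T|,|R_\pm|\le1$, the states $\psi_\pm$ are bounded there by $C$.

For $f_\pm$ on $\pm z\ge X$ we have $E\le2\Lambda$ and $\operatorname{Im}\bar f_\pm f_\pm'=\pm\omega$. Writing $m_\pm=\pm f_\pm'/f_\pm$ at $z=\pm X$, these facts imply

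$$
\frac1{2\Lambda}\le|f_\pm|^2\le2\Lambda,\qquad\operatorname{Im}m_\pm\ge\frac{\omega}{2\Lambda},\qquad|m_\pm|\le\Lambda\operatorname{Im}m_\pm .\tag{A.2}
$$

*A maximum principle.* On $[-X,X]$ write $\phi=k\cos\omega z$. Then $(\cos^2\!\omega z\;k')'=V\cos^2\!\omega z\;k$, and therefore $(\cos^2\!\omega z\,(|k|^2)')'\ge0$. On any subinterval, $|\phi|$ is thus at most $1/\cos\frac14$ times its larger endpoint value.

It follows that $|\psi_\pm|\le C$ everywhere. By (3.5), $|\hat G(\omega;z,z')|\le C/\omega$ whenever $|z|\ge X$. There $1/\omega\le4|z|$, so the first bound in (3.7) holds.

*The inner region.* Let $|z|<X$ and $\phi=\hat G(\omega;\cdot\,,z)$. Put $I=\int_{-X}^X(|\phi'|^2+V|\phi|^2)$. Integration by parts gives

$$
I-\omega^2\int_{-X}^X|\phi|^2-\sum_\pm m_\pm|\phi(\pm X)|^2=\overline{\phi(z)} .
$$

By (A.2), the imaginary part gives $\omega|\phi(\pm X)|^2\le2\Lambda|\phi(z)|$. The real part then gives $I-\omega^2\int|\phi|^2\le(1+\Lambda)|\phi(z)|$.

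On the interval we have $|\phi|^2\le2|\phi(X)|^2+4XI$, so $\omega^2\int|\phi|^2\le\omega|\phi(X)|^2+I/2$. We conclude that $I\le C|\phi(z)|$, and hence that $|\phi(z)|\le C/\omega$. If $X\ge b$, (A.1) also gives $|\phi(z)|\le C(1+|z|)$. If $X<b$, this already follows from $1/\omega<4b$.

It remains to show that $|\phi(z')|\le C|\phi(z)|$ for all $z'$. Let $\phi_1,\phi_2$ be the real solutions with value and derivative $(1,0)$ and $(0,1)$ at $X$. Sturm comparison gives $\phi_1(z)\ge\cos\omega(X-z)\ge\cos\frac12$. Since $\phi_2$ is real,

$$
\Big|\frac{f_+(z)}{f_+(X)}\Big|=|\phi_1(z)+m_+\phi_2(z)|\ge\phi_1(z)\frac{\operatorname{Im}m_+}{|m_+|}\ge\frac{\cos\frac12}{\Lambda}.
$$

Thus $|\phi(X)|\le C|\phi(z)|$. The maximum principle extends this to $z\le z'\le X$, and (A.2) extends it to $z'>X$. The left side is treated in the same way.

This proves the first bound in (3.7). The second follows on letting $z'\to\pm\infty$.

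*Asymptotics.* For $\pm z\ge X$, iterating the Volterra equation gives

$$
|f_\pm(z)-e^{i\omega|z|}|\le e^{A/(\omega|z|)}-1\le C\eta,
$$

which implies (3.9). For $|z|<X$ we have $\eta=1$, and (3.9) follows from (3.7).

## Appendix B. Bounds at imaginary frequency

We prove (3.16). Write $g_{i,s}$ for the positive operator with kernel $\hat G_i(is;z,z')$, where $i=0,1$. Its diagonal is given by

$$
g_{1,s}(z,z)=\sup_\varphi\frac{|\varphi(z)|^2}{\int\big(|\varphi'|^2+(V+U+s^2)|\varphi|^2\big)},
$$

and similarly for $i=0$. By (3.2), $g_{1,s}\le\theta^{-1}(-\partial^2+s^2)^{-1}$. Combining this with (3.2) and (A.1), we have for $i=0,1$

$$
g_{i,s}(z,z)\le C\min(1/s,\,1+|z|).\tag{B.1}
$$

Let $\gamma_s=g_{0,s}(\cdot\,,x)$. Since $V\ge0$, the maximum principle and (B.1) give

$$
0<\gamma_s(z)\le\frac{C}{1+s}\,e^{-s|z-x|}.
$$

Using the resolvent identity twice,

$$
(g_{1,s}-g_{0,s})(x,x)=-\int U\gamma_s^2+\mathcal R,\qquad\mathcal R=\langle U\gamma_s,\,g_{1,s}U\gamma_s\rangle .
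$$

The first term is $\hat B(is;x,x)$. The second obeys

$$
0\le\mathcal R\le\frac{C}{s(1+s)^2}\iint|U(z)||U(z')|\,e^{-s|z-z'|}\,dz\,dz' .\tag{B.2}
$$

*First estimate.* Let $N=N(U)$. Cauchy–Schwarz over cells gives $|\hat B|\le CN(1+s^{-1/2})/(1+s)^2$, whose integral is $O(N)$. By (3.4), $\mathcal R\le CN^2/s^2$, whose integral over $s>N$ is $O(N)$. The range $s<N$ contributes $O(N)$ to (3.16) by (B.1).

*Second estimate.* By (B.2), $\mathcal R\le C\mu^2/(s(1+s)^2)$. Its integral over $s>\mu$ is $O(\mu^2\log(1/\mu))$.

For $s\le\mu$ we have $|\hat B|\le C\mu$, so it suffices to show that $(g_{1,s}-g_{0,s})(x,x)=O(\mu)$. Use $\gamma_\mu$ as a trial function, and put $e=(U+s^2-\mu^2)\gamma_\mu$. Then $(-\partial^2+V+U+s^2)\gamma_\mu=\delta_x+e$, and so

$$
g_{1,s}(x,x)=\gamma_\mu(x)-\langle e,\gamma_\mu\rangle+\langle e,g_{1,s}e\rangle .
$$

The bound on $\gamma_\mu$ gives

$$
|\langle e,\gamma_\mu\rangle|\le C\mu,\qquad\int|e|\sqrt{1+|z|}\,dz\le C\sqrt\mu .
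$$

Positivity and (B.1) give $|g_{1,s}(z,z')|\le C\sqrt{(1+|z|)(1+|z'|)}$. Therefore $g_{1,s}(x,x)=\gamma_\mu(x)+O(\mu)$. The same calculation with $U$ omitted gives $g_{0,s}(x,x)=\gamma_\mu(x)+O(\mu)$. This completes the proof.

## Appendix C. The trace inequality

We derive (3.13) from known identities [14, 16]. First let $F$ be real, smooth and compactly supported, with coefficients $r,\tau$ and bound states at $-\kappa_j^2$.

The Jost–Pais formula [21] states that

$$
\frac1{\tau(i\kappa)}=\det(1+\mathcal K_\kappa),\qquad\mathcal K_\kappa=|F|^{1/2}(-\partial^2+\kappa^2)^{-1}|F|^{1/2}\operatorname{sgn}F .
$$

Here $\operatorname{tr}\mathcal K_\kappa=\int F/2\kappa$. By (3.4), the Hilbert–Schmidt norm of $\mathcal K_\kappa$ is at most $CN(F)$ for $\kappa\ge1$. If this is at most $1/2$, then all $\kappa_j<1$, and the series for the logarithm gives

$$
\Big|\frac12\int F+\log\tau(i)\Big|\le CN(F)^2 .\tag{C.1}
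$$

The dispersion relation for the transmission coefficient and the first Zakharov–Faddeev identity read

$$
-\log\tau(i)=\frac2\pi\int_0^\infty\frac{\log|\tau|^{-1}}{1+\omega^2}\,d\omega-\sum_j\log\frac{1+\kappa_j}{1-\kappa_j},
$$

$$
\frac12\int F=\frac2\pi\int_0^\infty\log|\tau|^{-1}\,d\omega-2\sum_j\kappa_j .
$$

Subtracting the first from the second,

$$
\frac12\int F+\log\tau(i)=\frac2\pi\int_0^\infty\frac{\omega^2\log|\tau|^{-1}}{1+\omega^2}\,d\omega+\sum_j\Big(\log\frac{1+\kappa_j}{1-\kappa_j}-2\kappa_j\Big).
$$

Each term in the sum is positive, and $\log|\tau|^{-1}\ge|r|^2/2$. With (C.1), this gives (3.13).

For general integrable $F$, approximate in $L^1$. Then $N(F)$ converges, $r(\omega)$ converges pointwise, and Fatou's lemma preserves the inequality.
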